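\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{decorations.markings}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathcal{S}p(\SL_n)}
\newcommand{\FSp}{\mathcal{FS}p(\SL_n)}
\newcommand{\Rep}{\mathcal{R}ep(\SL_n)}
\newcommand{\Uq}{U_q(\mathfrak{sl}_n)}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ul}[1]{{\underline{#1}}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\tikzset{ar/.style={postaction={decorate},
  decoration={markings,mark=at position 0.55 with {\arrow{>}}}}}
\newcommand{\web}[1]{\begin{tikzpicture}[scale=0.6,
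  baseline={([yshift=-.5ex]current bounding box.center)},
  every node/.style={font=\scriptsize}]#1\end{tikzpicture}}

\title{Webs without Howe duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Cautis, Kamnitzer and Morrison that the $\SL_n$ spider is equivalent to the category of tensor products of fundamental representations of $\Uq$. Passing a strand once over and once under a web, and subtracting, expresses the web in terms of webs with lexicographically larger boundary. The same recursion holds for invariant tensors, so one induction proves both fullness and faithfulness. The proof uses no Howe or Schur--Weyl duality, no complete reducibility, and no basis of webs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Webs are planar pictures of $\Uq$-linear maps between tensor products of the quantum exterior powers $\Lambda^k$. They are read upwards, and are assembled from the merge and split vertices
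\begin{equation}\label{eq:vertices}
m_{k,l}=\web{\draw[ar] (0,0) node[below]{$k$} -- (.6,.8);
\draw[ar] (1.2,0) node[below]{$l$} -- (.6,.8);
\draw[ar] (.6,.8) -- (.6,1.6) node[above]{$k+l$};}
\qquad\text{and}\qquad
s_{k,l}=\web{\draw[ar] (.6,0) node[below]{$k+l$} -- (.6,.8);
\draw[ar] (.6,.8) -- (0,1.6) node[above]{$k$};
\draw[ar] (.6,.8) -- (1.2,1.6) node[above]{$l$};}
\end{equation}
which stand for the product and coproduct of the exterior algebra. Webs modulo a short list of local relations form a pivotal category $\Sp$. Evaluating the pictures gives a functor $\Gamma_n$ to the category $\Rep$ of tensor products of the $\Lambda^k$.

For this to be a presentation of $\Rep$, every intertwiner must be a combination of webs, and every relation among webs must follow from the list. In this paper both statements are read off from a single identity.

\subsection{Some history}
The case $n=2$ is the Temperley--Lieb calculus. Kuperberg \cite{Kup} settled $n=3$ and posed the general problem. Lists of relations were conjectured by Kim \cite{Kim} for $n=4$ and by Morrison \cite{Mor} for all $n$.

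The first proof for all $n$ is due to Cautis, Kamnitzer and Morrison \cite{CKM}. They deduce quantum skew Howe duality from the classical duality and a flatness theorem. They then find the kernel of the resulting action of $\dot U_q(\mathfrak{gl}_m)$ using complete reducibility (compare \cite{Dot}), and match its presentation, Serre relations included, with the web relations.

Elias \cite{Eli} gave a second proof by constructing the double ladders basis. It works over $\mathbb Z[q,q^{-1}]$, and has separate arguments for spanning, independence and fullness. A recent account of this approach is \cite[Lecture 11]{Tub}. Brundan \cite{Bru} treats quantum $\mathrm{GL}_n$ through bases and Ringel duality for $q$-Schur algebras. One can also reduce to strands labelled $1$. This relates webs to Sikora's skein theory \cite{Sik,Pou}, and derives fullness from quantum Schur--Weyl duality \cite{Mor}.

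\subsection{Main result}
We reprove the main theorem of \cite{CKM}: over $\bC(q)$, and for every $n$, the functor $\Gamma_n$ is an equivalence of pivotal categories (Theorem \ref{thm:main}).

We never decompose a tensor product, compute the dimension of a space of invariants, or choose a basis of webs. Serre relations and braid relations do not appear either. The construction of $\Gamma_n$, which every proof needs, is included, and no result of \cite{CKM} is assumed. Beyond the standard descriptions of the two categories we quote two formulas, a sum for the $q$-binomial coefficient and the $\mathfrak{sl}_2$ commutation rule for divided powers. Both serve only to construct $\Gamma_n$.

\subsection{Crossings and webs}
Here is the argument in outline. Let $w$ be a web with empty bottom boundary and top labels $k_1,\dots,k_p$. These add up to a multiple $nd$ of $n$. Let $E_iw$ be $w$ with a rung added on top, carrying one unit from strand $i+1$ to strand $i$.

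A strand labelled $1$ can cross over or under another strand. Both crossings are given by one two-term formula, with a parameter $t=q$ or $t=q^{-1}$. In either case the strand can be pulled off $w$:
\begin{equation}\label{eq:picture}
\web{\draw (0,0) rectangle (2,.8); \node at (1,.4) {$w$};
\draw[->] (.3,.8) -- (.3,2.6) node[above]{$k_1$};
\draw[->] (1.7,.8) -- (1.7,2.6) node[above]{$k_p$};
\node at (1,2.3) {$\cdots$};
\draw[white,line width=4pt] (2.6,-.2) -- (2.6,.7) to[out=90,in=-90] (-.6,2.6);
\draw[->] (2.6,-.2) node[below]{$1$} -- (2.6,.7) to[out=90,in=-90] (-.6,2.6);}
\;=\;t^d\;
\web{\draw (0,0) rectangle (2,.8); \node at (1,.4) {$w$};
\draw[->] (.3,.8) -- (.3,2.6) node[above]{$k_1$};
\draw[->] (1.7,.8) -- (1.7,2.6) node[above]{$k_p$};
\node at (1,2.3) {$\cdots$};
\draw[->] (-.6,-.2) node[below]{$1$} -- (-.6,2.6);}
\end{equation}
Merge the extra strand into the strand $k_1$, which removes the leftmost crossing at the cost of a scalar, and expand the other crossings. One term of the expansion is independent of $t$, and each of the others contains some $E_iw$. Subtracting the two cases and closing up the extra strand leaves
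\[
[n-k_1]\,[d+k_1]\;w=\sum_{i=1}^{p-1}\cB_i(E_iw),
\]
where $\cB_i$ surrounds its argument with a fixed combination of webs.

Equation \eqref{eq:picture} also holds when $w$ is an arbitrary invariant tensor, and hence so does this recursion. It moves the labels to the left until $k_1=n$, when the first strand disappears. The theorem is thereby reduced to the fact that closed webs are scalars.

\subsection{Related ideas}
The rungs $E_i,F_i$ and their commutation relations come from \cite{CKM}. The crossing formula goes back to Murakami, Ohtsuki and Yamada \cite{MOY}, and it is well known that crossings slide past vertices. The evaluation of closed webs is also known \cite{Gra}, and we give the usual highest weight argument (compare \cite{LTV}).

Comparing an overstrand with an understrand is a diagrammatic form of the Casimir argument. Related uses occur in Morton's work on Murphy operators \cite{Mrt} and in the skein theory of \cite{MPS}. Our induction has the same shape as Weyl's proof of the first fundamental theorem from Capelli's identity \cite[Ch.~II]{Wey}, with rungs in place of polarization operators. What appears to be new is the recursion for webs, and its use in both categories at once to prove the presentation theorem.

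\section{The spider category}

Fix $n\ge2$. All categories are linear over $\bC(q)$. We write
\[
[h]=\frac{q^h-q^{-h}}{q-q^{-1}},\qquad
\qbin hj=\frac{[h][h-1]\cdots[h-j+1]}{[j]!},\qquad
\epsilon_k=(-1)^{k(n-k)}.
\]

\subsection{Webs and rungs}
Let $\FSp$ be the free strict pivotal category on objects $1,\dots,n-1$ and morphisms
\[
m_{k,l}\colon k\otimes l\to k+l,\qquad s_{k,l}\colon k+l\to k\otimes l
\qquad(k,l\ge1,\ k+l\le n),
\]
where the label $n$ stands for the unit object $\varnothing$. Its morphisms are linear combinations of \textbf{webs}, that is, isotopy classes of oriented labelled plane graphs with the vertices \eqref{eq:vertices}. Downward strands represent duals. An edge labelled $n$ is erased except for a stub, the \textbf{tag}, which marks one side of the resulting bivalent vertex.

The label $0$ also stands for $\varnothing$, and $m_{k,l},s_{k,l}$ are identities if $k=0$ or $l=0$. A label outside $\{0,\dots,n\}$ stands for a zero object. So each sequence of integers $\ul k=(k_1,\dots,k_p)$ names an object $k_1\otimes\dots\otimes k_p$, which we call \textbf{upward}. Inserting an entry $0$ or $n$ changes the sequence but not the object. We put $|\ul k|=\sum k_i$.

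Identity morphisms are written $I$ or $I_k$. For $f\colon l\otimes X\to l\otimes Y$, let $\tr_l(f)\colon X\to Y$ be the result of closing the strand $l$ on the left. The \textbf{rungs} are the webs
\begin{align*}
E^{(r)}&=(m_{k,r}\otimes I)(I\otimes s_{r,l-r})\colon(k,l)\to(k+r,l-r),\\
F^{(r)}&=(I\otimes m_{r,l})(s_{k-r,r}\otimes I)\colon(k,l)\to(k-r,l+r).
\end{align*}
A subscript $i$ means that the rung joins entries $i$ and $i+1$ of a longer sequence, and we omit the superscript when $r=1$. Thus $E_i$ maps $\ul k$ to $\ul k+\alpha_i=(\dots,k_i+1,k_{i+1}-1,\dots)$.

\subsection{The relations}
The spider $\Sp$ is obtained from $\FSp$ by imposing the following local relations, in which labels $0$ and $n$ are allowed. In the last three the source is $(k,l)$.
\begin{gather}
\text{Moving a tag to the other side of a strand $k$ multiplies a web by $\epsilon_k$.}\label{eq:switch}\\
m_{k,l}\,s_{k,l}=\qbin{k+l}{l}I_{k+l}\label{eq:bigon1}\\
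\tr_l(s_{l,k}\,m_{l,k})=\qbin{n-k}{l}I_k\label{eq:bigon2}\\
m_{j+k,l}(m_{j,k}\otimes I)=m_{j,k+l}(I\otimes m_{k,l})\label{eq:assoc}\\
E^{(n-k)}=\epsilon_{k+l-n}\,F^{(n-l)}\qquad(k+l\ge n)\label{eq:migrate}\\
F^{(r)}F^{(r')}=\qbin{r+r'}{r}F^{(r+r')}\label{eq:FF}\\
E^{(r)}F^{(r')}=\sum_{j\ge0}\qbin{k-l+r-r'}{j}F^{(r'-j)}E^{(r-j)}\label{eq:EF}
\end{gather}
We also impose their images under left-right reflection and under the \textbf{flip}. The flip reflects a web top to bottom and reverses its arrows, so it exchanges $m_{k,l}$ with $s_{k,l}$ and reverses composition.

\begin{rem}
These are relations (2.3)--(2.10) of \cite{CKM}, written as formulas. The first tag migration there is \eqref{eq:assoc} with $j+k+l=n$. The second becomes \eqref{eq:migrate} after bending legs and switching both tags. We draw every tag on the side of the erased edge, following Bigelow \cite[\S2]{Big}. In \cite{CKM} the tag of a split is drawn on the opposite side; as Bigelow explains, with that drawing an arrow reversal must switch the tags as well.
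\end{rem}

\begin{lem}\label{lem:basic}
The following hold in $\Sp$.
\begin{enumerate}
\item Two consecutive tags on a strand cancel up to sign. In particular, $E^{(n-k)}\colon(k,n)\to(n,k)$ and $F^{(n-k)}\colon(n,k)\to(k,n)$ equal $\epsilon_kI_k$.
\item Every object is isomorphic to an upward one. Every web between upward objects is, up to sign, a composite of webs $I\otimes m_{k,l}\otimes I$ and $I\otimes s_{k,l}\otimes I$ between upward objects.
\item We have $E_i^r=[r]!\,E_i^{(r)}$ and $F_i^r=[r]!\,F_i^{(r)}$, and on any sequence $\ul k$
\begin{equation}\label{eq:comm}
E_iF_j-F_jE_i=\delta_{ij}\,[k_i-k_{i+1}]\,I.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $l=n-k$, relation \eqref{eq:bigon2} says that two tags on the same side cancel. By \eqref{eq:switch}, two tags on opposite sides, as in the given rungs, cancel with a factor $\epsilon_k$.

(2) By (1), a tag is an isomorphism between a downward strand $k$ and an upward strand $n-k$. Cut a web into horizontal layers, each containing one cup, one cap, or one vertex in the position \eqref{eq:vertices}. Wherever a downward strand meets a cut, insert two tags, one just below the cut and one just above it. All layers now go between upward objects. A strand which ran down through a layer has received two tags, and these cancel. A cup or cap has received one tag, so it is $\pm s_{k,n-k}$ or $\pm m_{k,n-k}$ for some $k$.

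(3) The first claim follows from \eqref{eq:FF} and its reflection. Equation \eqref{eq:comm} is \eqref{eq:EF} if $i=j$, is \eqref{eq:assoc} or its flip if $|i-j|=1$, and is an isotopy otherwise.
\end{proof}

We will also use that merges and splits are themselves rungs:
\begin{equation}\label{eq:asrungs}
m_{k,l}=F^{(k)}\colon(k,l)\to(0,k+l),\qquad
s_{k,l}=F^{(l)}\colon(k+l,0)\to(k,l).
\end{equation}

\section{The functor \texorpdfstring{$\Gamma_n$}{Gamma} and the main theorem}

We write $e_i,f_i,K_i^{\pm1}$ for the generators of $\Uq$, to distinguish them from rungs. The $K_i$ are group-like, and
\[
\Delta e_i=e_i\otimes K_i+1\otimes e_i,\qquad
\Delta f_i=f_i\otimes1+K_i^{-1}\otimes f_i .
\]
For $S,T\subset\{1,\dots,n\}$, let $\ell(S,T)$ be the number of pairs $(a,b)\in S\times T$ with $a<b$. Let $\chi_S$ be the indicator function of $S$. We abbreviate $\{a\}$ to $a$.

\subsection{Exterior powers}
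The quantum exterior algebra $\Lambda=\bigoplus_k\Lambda^k$ is the $\Uq$-module algebra generated by the basis $x_1,\dots,x_n$ of the vector representation, with relations $x_a^2=0$ and $x_ax_b=-qx_bx_a$ for $a<b$. It has a basis $x_S$, where $x_S$ is the product of the $x_a$, $a\in S$, in decreasing order. In this basis $e_i$ replaces $i+1$ by $i$, and $f_i$ replaces $i$ by $i+1$; each gives zero when the replacement is impossible. Also $K_ix_S=q^{\chi_S(i)-\chi_S(i+1)}x_S$.

So $\Lambda^k$ has one-dimensional weight spaces and is generated by any one of them. In particular its endomorphisms are scalars. We identify $\Lambda^0$ and $\Lambda^n$ with the trivial module using their basis vectors.

Let $\Rep$ be the full subcategory of modules isomorphic to tensor products of the $\Lambda^k$. Its pivotal structure is the usual one, given by $K=\prod_iK_i^{i(n-i)}$, which acts by
\[
Kx_S=q^{\ell(S,S^c)-\ell(S^c,S)}x_S .
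\]
Closing a strand on the right or left is the trace weighted by $K$ or $K^{-1}$. Rotation by one leg takes an invariant form $\beta$ to $y\otimes x\mapsto\beta(x\otimes Ky)$, and an invariant vector $\sum x\otimes y$ to $\sum Ky\otimes x$.

As in \cite{CKM}, let $M_{k,l}\colon\Lambda^k\otimes\Lambda^l\to\Lambda^{k+l}$ be the product and define $M'_{k,l}$ in the opposite direction:
\begin{align*}
M_{k,l}(x_S\otimes x_T)&=(-q)^{\ell(S,T)}x_{S\cup T}\qquad(\text{zero if }S\cap T\ne\emptyset),\\
M'_{k,l}(x_U)&=(-1)^{kl}\sum_{S\sqcup T=U,\ |S|=k}(-q)^{-\ell(T,S)}x_S\otimes x_T .
\end{align*}

\begin{lem}\label{lem:transpose}
The map $M'_{k,l}$ is $q^{-kl}$ times the transpose of $M_{k,l}$, and both are module maps.
\end{lem}

\begin{proof}
The first claim holds because $\ell(S,T)+\ell(T,S)=kl$ for disjoint $S,T$. The product of a module algebra is a module map. On each $\Lambda^k$ the matrix of $K_i$ is diagonal, and $e_i$ and $qK_if_i$ are transposes of each other. The same is true on $\Lambda^k\otimes\Lambda^l$, since $\Delta(K_if_i)=K_if_i\otimes K_i+1\otimes K_if_i$. Hence the transpose of $M_{k,l}$ commutes with $K_i$, $e_i$ and $K_if_i$.
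\end{proof}

\subsection{Construction of the functor}

\begin{prop}\label{prop:functor}
The assignments $k\mapsto\Lambda^k$, $m_{k,l}\mapsto M_{k,l}$ and $s_{k,l}\mapsto M'_{k,l}$ define a pivotal functor $\Gamma_n\colon\Sp\to\Rep$.
\end{prop}

\begin{proof}
They define a pivotal functor on $\FSp$, and we check the relations. By Lemma \ref{lem:transpose}, the transpose of a composite of merges and splits from $\ul k$ to $\ul l$ is its flip multiplied by $q^{(\sum l_i^2-\sum k_i^2)/2}$. So the flips of \eqref{eq:assoc}--\eqref{eq:EF} need no separate check. The flip fixes \eqref{eq:bigon1} and \eqref{eq:bigon2}, and reflection gives new relations only for \eqref{eq:bigon2}, \eqref{eq:FF} and \eqref{eq:EF}.

\textbf{Relation \eqref{eq:switch}.} We must show that rotation takes $M_{k,n-k}$ to $\epsilon_kM_{n-k,k}$, and likewise for $M'$. For $|S|=k$ and $T=S^c$, both statements read
\[
(-q)^{\ell(S,T)}q^{\ell(T,S)-\ell(S,T)}=\epsilon_k(-q)^{\ell(T,S)},
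\]
which holds because $\ell(S,T)+\ell(T,S)=k(n-k)$.

\textbf{Relations \eqref{eq:bigon1} and \eqref{eq:bigon2}.} The first is the standard formula
\[
\sum_{S\sqcup T=U,\ |S|=k}q^{\ell(S,T)-\ell(T,S)}=\qbin{|U|}{k}.
\]
This formula also shows that a circle labelled $k$ has value $\qbin nk$. The left side of \eqref{eq:bigon2}, or of its reflection, is a scalar $z$. Closing the remaining strand and using \eqref{eq:bigon1} gives $z\qbin nk=\qbin{k+l}{l}\qbin{n}{k+l}$, so $z=\qbin{n-k}{l}$.

\textbf{Relations \eqref{eq:assoc} and \eqref{eq:FF}.} The first is associativity of $\Lambda$. For the second and its reflection, apply \eqref{eq:assoc} to the two merges and its flip to the two splits, and then use \eqref{eq:bigon1}.

\textbf{Relation \eqref{eq:migrate}.} Both sides kill $x_S\otimes x_T$ unless $S\cup T=\{1,\dots,n\}$. In that case put $A=S\setminus T$, $B=T\setminus S$ and $C=S\cap T$. The two rungs give $(-q)^{\ell(A,B)}x_C$ multiplied by $(-1)^{|B||C|}$ and $(-1)^{|A||C|}$ respectively. These signs differ by $\epsilon_{|C|}$.

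\textbf{Relation \eqref{eq:EF}.} Fix $x_S\otimes x_T\in\Lambda^k\otimes\Lambda^l$. Put $h_a=\chi_S(a)-\chi_T(a)$, and write $h_{<a}=\sum_{b<a}h_b$ and so on. Then
\begin{align*}
E(x_S\otimes x_T)&=(-1)^{l-1}\sum_{a\in T\setminus S}(-q)^{h_{<a}}\,x_{S\cup a}\otimes x_{T\setminus a},\\
F(x_S\otimes x_T)&=(-1)^{k-1}\sum_{b\in S\setminus T}(-q)^{-h_{>b}}\,x_{S\setminus b}\otimes x_{T\cup b}.
\end{align*}
For $a\neq b$, the term moving $a$ left and $b$ right has the same coefficient in $EF$ and in $FE$, namely $(-1)^{k+l-1}(-q)^{h_{<a}-h_{>b}-2\ell(b,a)}$. The terms with $a=b$ show that $EF-FE$ multiplies $x_S\otimes x_T$ by the telescoping sum
\[
\sum_ah_a\,q^{h_{<a}-h_{>a}}
=\sum_a\frac{q^{h_{\le a}-h_{>a}}-q^{h_{<a}-h_{\ge a}}}{q-q^{-1}}=[k-l].
\]
Now we use the standard $\mathfrak{sl}_2$ identity \cite[23.1.3]{Lus}. It says that if operators $E,F$ of degrees $2,-2$ on a graded vector space satisfy $EF-FE=[h]$ in degree $h$, then $E^r/[r]!$ and $F^r/[r]!$ satisfy \eqref{eq:EF} with $h$ in place of $k-l$. By \eqref{eq:FF} these divided powers are the rungs. Exchanging $E$ with $F$ and negating degrees gives the reflected relation.
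\end{proof}

From now on we use the same notation for objects and webs as for their images under $\Gamma_n$. In particular, a morphism $\varnothing\to\ul k$ in $\Rep$ is an invariant vector in $\Lambda^{k_1}\otimes\dots\otimes\Lambda^{k_p}$.

\subsection{The main result}

\begin{thm}\label{thm:main}
For every $n\geq2$, the pivotal functor $\Gamma_n\colon\Sp\to\Rep$ is an equivalence.
\end{thm}

\begin{proof}
The functor is essentially surjective by the definition of $\Rep$. Bending strands identifies $\Hom(X,Y)$ with $\Hom(\varnothing,Y\otimes X^*)$, compatibly with $\Gamma_n$. By Lemma \ref{lem:basic}(2) it is therefore enough to show that
\[
\Gamma_n\colon\Hom_{\Sp}(\varnothing,\ul k)\to\Hom_{\Rep}(\varnothing,\ul k)
\]
is bijective for every $\ul k\in\{0,\dots,n\}^p$. We use induction on $p$ and, for fixed $p$, descending induction on $\ul k$ in the lexicographic order. The results needed are proved in sections \ref{sec:crossings} and \ref{sec:ladders}.

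If $p=0$, the source is spanned by the empty web (Proposition \ref{prop:closed}), whose image is $1\in\bC(q)$. If $k_1$ is $0$ or $n$, we delete it and so reduce $p$. If $n$ does not divide $|\ul k|$, both spaces vanish (Propositions \ref{prop:slideweb} and \ref{prop:sliderep}).

So let $0<k_1<n$ and $|\ul k|=nd$. Theorem \ref{thm:recursion} provides linear maps $\cB_i\colon\Hom(\varnothing,\ul k+\alpha_i)\to\Hom(\varnothing,\ul k)$ in both categories, commuting with $\Gamma_n$, such that in both categories
\begin{equation}\label{eq:use}
w=\frac{1}{[n-k_1][d+k_1]}\sum_{i=1}^{p-1}\cB_i(E_iw)
\qquad\text{for all }w\colon\varnothing\to\ul k .
\end{equation}
Each $\ul k+\alpha_i$ either is a zero object or is covered by the inductive hypothesis. So $\Gamma_n$ is bijective on $\Hom(\varnothing,\ul k+\alpha_i)$.

If $w$ lies in the kernel of $\Gamma_n$, then so does each $E_iw$. Hence all $E_iw$ vanish, and $w=0$ by \eqref{eq:use}. If instead $w$ is an invariant vector, then each $E_iw$ lies in the image of $\Gamma_n$, and by \eqref{eq:use} so does $w$.
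\end{proof}

\begin{rem}
Equation \eqref{eq:use} computes the inverse of $\Gamma_n$ recursively. The whole proof works unchanged over any field, for any nonzero $q$ which is not a root of unity. Since it divides by $[d+k_1]$, it does not give the integral refinement of \cite{Eli}.
\end{rem}

\section{Crossings}\label{sec:crossings}

Let $t$ be $q$ or $q^{-1}$. For $0\le k\le n$ define $c_k\colon(k,1)\to(1,k)$ by
\begin{equation}\label{eq:crossing}
(-1)^kc_k=s_{1,k}\,m_{k,1}-t\,F^{(k-1)}
=\web{\draw[ar] (0,0) node[below]{$k$} -- (.6,.6);
\draw[ar] (1.2,0) node[below]{$1$} -- (.6,.6);
\draw[ar] (.6,.6) -- (.6,1.4);
\draw[ar] (.6,1.4) -- (0,2) node[above]{$1$};
\draw[ar] (.6,1.4) -- (1.2,2) node[above]{$k$};}
-t\,
\web{\draw[ar] (0,0) node[below]{$k$} -- (0,.7);
\draw[ar] (0,.7) -- (0,2) node[above]{$1$};
\draw[ar] (0,.7) -- (1.3,1.3);
\draw[ar] (1.3,0) node[below]{$1$} -- (1.3,1.3);
\draw[ar] (1.3,1.3) -- (1.3,2) node[above]{$k$};}
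\end{equation}
In the first summand the strand $k$ absorbs a $1$ from the right and then emits a $1$ to the left. In the second it emits first and absorbs afterwards. The second summand vanishes for $k=0$ and the first for $k=n$, so Lemma \ref{lem:basic}(1) gives
\begin{equation}\label{eq:ends}
c_0=I_1,\qquad c_n=t\,I_1 .
\end{equation}
For a sequence $\ul k$, let $c_{\ul k}\colon(\ul k,1)\to(1,\ul k)$ be the composite which applies $c_{k_p},\dots,c_{k_1}$ in turn. In this notation \eqref{eq:picture} reads
\begin{equation}\label{eq:slide}
c_{\ul k}\,(w\otimes I_1)=t^d\,I_1\otimes w .
\end{equation}

\subsection{Sliding past a web}

\begin{prop}\label{prop:slideweb}
Let $w\colon\varnothing\to\ul k$ be a nonzero morphism in $\Sp$. Then $|\ul k|=nd$ for an integer $d$, and \eqref{eq:slide} holds.
\end{prop}

\begin{proof}
We first show that crossings commute with the rung $F$. Regard $c_{(k,l)}$ as a map $(0,k,l,1)\to(1,k,l,0)$. Each of its four terms consists of the rungs $E_1,E_2,E_3$, in an order determined by the choices of summand:
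\[
(-1)^{k+l}c_{(k,l)}=E_1E_2E_3-t\,E_2E_1E_3-t\,E_1E_3E_2+t^2E_3E_2E_1 .
\]
Put $h=k-l$. By \eqref{eq:comm}, the commutator of the right side with $F_2$, on the source $(0,k,l,1)$, is
\[
\bigl([h-1]-t[h-2]-t[h]+t^2[h-1]\bigr)E_1E_3
=(1-[2]t+t^2)\,[h-1]\,E_1E_3=0 .
\]
Thus $c_{(k-1,l+1)}(F\otimes I_1)=(I_1\otimes F)c_{(k,l)}$. By Lemma \ref{lem:basic}(3) crossings commute with every $F^{(r)}$. By \eqref{eq:asrungs} and $c_0=I_1$, they commute with merges and splits.

Now the conclusion of the proposition holds for the empty web. By \eqref{eq:ends}, it is unaffected by inserting or deleting an entry $0$ or $n$ of $\ul k$. We have just seen that it persists when a merge or split is placed on top of $w$. By Lemma \ref{lem:basic}(2) it holds for all webs, and hence for their linear combinations.
\end{proof}

\subsection{Sliding past an invariant}

\begin{prop}\label{prop:sliderep}
Let $w\colon\varnothing\to\ul k$ be a nonzero morphism in $\Rep$. Then $|\ul k|=nd$ for an integer $d$, and \eqref{eq:slide} holds.
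\end{prop}

\begin{proof}
The vector $w$ is fixed by every $K_i$. So in each monomial $x_{S_1}\otimes\dots\otimes x_{S_p}$ of $w$ the letters $1,\dots,n$ all occur equally often, say $d$ times, and $|\ul k|=nd$.

Let $a=1$ if $t=q^{-1}$, and let $a=n$ if $t=q$. We claim that
\begin{equation}\label{eq:extreme}
c_k(x_S\otimes x_a)=t^{\chi_S(a)}\,x_a\otimes x_S .
\end{equation}
If $a\in S$, the first summand of $c_k$ gives zero. The second is forced to emit $a$, and gives $t\,x_a\otimes x_S$. If $a\notin S$, emitting $a$ in the first summand gives $x_a\otimes x_S$. The remaining terms emit some $b\in S$, and the total coefficient of $x_b\otimes x_{(S\cup a)\setminus b}$ is
\[
(-q)^{\ell(S,a)-\ell(S,b)}\Bigl((-q)^{-\ell(a,b)}+t\,(-q)^{-\ell(b,a)}\Bigr).
\]
The bracket is $t-q^{-1}$ if $a=1$ and $1-tq^{-1}$ if $a=n$, so it vanishes. This proves \eqref{eq:extreme}.

Applying \eqref{eq:extreme} to each tensor factor gives $c_{\ul k}(w\otimes x_a)=t^d\,x_a\otimes w$. Both sides of \eqref{eq:slide} are module maps out of $\Lambda^1$, which is generated by $x_a$, so they agree.
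\end{proof}

\subsection{The recursion}

\begin{thm}\label{thm:recursion}
Let $\ul k\in\{0,\dots,n\}^p$ with $0<k_1<n$ and $|\ul k|=nd$. There are morphisms $B_i\colon(\ul k+\alpha_i,1)\to(1,\ul k)$ in $\Sp$ such that every $w\colon\varnothing\to\ul k$, in $\Sp$ or in $\Rep$, satisfies
\[
[n-k_1]\,[d+k_1]\;w=\sum_{i=1}^{p-1}\cB_i(E_iw),
\qquad\text{where }\cB_i(y)=\tr_1\bigl(B_i\,(y\otimes I_1)\bigr).
\]
The maps $\cB_i$ commute with $\Gamma_n$.
\end{thm}

\begin{proof}
Write $k=k_1$. By \eqref{eq:assoc} and \eqref{eq:bigon1},
\[
m_{1,k}\,c_k=(-1)^k\bigl([k+1]-t[k]\bigr)m_{k,1}=(-t)^{-k}m_{k,1}.
\]
Put $u=(m_{1,k}\otimes I)(I_1\otimes w)$, which does not depend on $t$. Composing \eqref{eq:slide} with $m_{1,k}\otimes I$ gives
\[
t^{d+k}\,u=(-1)^k(m_{k,1}\otimes I)\bigl(I_k\otimes c_{(k_2,\dots,k_p)}\bigr)(w\otimes I_1).
\]
Expand the $p-1$ crossings by \eqref{eq:crossing}. The term which uses the first summand at every crossing does not involve $t$; call it $u_0$.

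In any other term, let strand $i+1$ be the leftmost one at which the second summand is used. The lowest vertex on strand $i+1$ emits a $1$ to the left. The lowest vertex on strand $i$ absorbs this $1$, because strand $i$ carries either a first summand or, if $i=1$, the merge $m_{k,1}$. These two vertices form a rung $E_i$ placed directly on $w$. Collecting terms according to $i$, we get
\[
t^{d+k}\,u=u_0+\sum_{i=1}^{p-1}A_i(t)\,(E_iw\otimes I_1),
\]
where each $A_i(t)$ is a combination of webs which does not depend on $w$.

Subtract the case $t=q^{-1}$ from the case $t=q$. The term $u_0$ cancels, leaving
\[
[d+k]\,u=\sum_{i=1}^{p-1}\frac{A_i(q)-A_i(q^{-1})}{q-q^{-1}}\,(E_iw\otimes I_1).
\]
By \eqref{eq:bigon2} we have $\tr_1\bigl((s_{1,k}\otimes I)u\bigr)=[n-k]\,w$. So the identity holds with
\[
B_i=(s_{1,k}\otimes I)\,\frac{A_i(q)-A_i(q^{-1})}{q-q^{-1}} .
\]
The maps $\cB_i$ commute with $\Gamma_n$ because $\Gamma_n$ is pivotal.
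\end{proof}

\begin{example}
For $\ul k=(n-1,1)$ we have $d=1$ and $A_1(t)=(-1)^{n-1}t\,I$. After switching a tag, the recursion reads $[n]\,w=s_{n-1,1}\,m_{n-1,1}\,w$. Thus $w$ is a tagged cup multiplied by the closed diagram $m_{n-1,1}w/[n]$.
\end{example}

\section{Ladders}\label{sec:ladders}

It remains to treat the base of the induction. We write a closed web as a ladder, that is, a word in the rungs, and apply \eqref{eq:comm}.

\subsection{Closed webs}

\begin{prop}\label{prop:closed}
In $\Sp$, every closed web is a scalar multiple of the empty web.
\end{prop}

\begin{proof}
By Lemma \ref{lem:basic}(2) we may take the web to be a composite of $r$ merges and splits. Let $\lambda=(n,\dots,n,0,\dots,0)$, with $r$ entries of each kind. This sequence names the object $\varnothing$. Starting from $\lambda$, we reproduce the web using rungs on sequences of length $2r$.

An entry $0$ or $n$ can be exchanged with either neighbour by a rung which equals $\pm I$. This is clear for $0$, and is Lemma \ref{lem:basic}(1) for $n$. So these spare entries can be moved freely. To perform a merge, move the spare entries from between its two inputs and use \eqref{eq:asrungs}. To perform a split $s_{k,l}$, bring a spare $0$ to the right of its input and use \eqref{eq:asrungs}; if $k+l=n$, first bring a spare $n$ into place to serve as the input. Each step consumes at most one $0$ and one $n$, so there are enough of them. At the end all entries are $0$ or $n$ and their sum is unchanged, so we can sort them back to $\lambda$.

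By Lemma \ref{lem:basic}(3), the web is thus a multiple of a word in the $E_i$ and $F_i$ from $\lambda$ to $\lambda$. Use \eqref{eq:comm} to rewrite it as a combination of words in which all the $E_i$ act first. Every $E_i$ vanishes on $\lambda$, because $\lambda+\alpha_i$ has an entry $n+1$ or $-1$. A nonempty word in the $F_i$ lowers $\lambda$ lexicographically, so it cannot return to $\lambda$. Only the empty word remains.
\end{proof}

\begin{thebibliography}{MOY98}

\bibitem[Big18]{Big}
S.~Bigelow.
\newblock A new approach to the $SL_n$ spider, 2018.
\newblock arXiv:1808.10575.

\bibitem[Bru24]{Bru}
J.~Brundan.
\newblock The $q$-Schur category and polynomial tilting modules for quantum $GL_n$, 2024.
\newblock arXiv:2407.07228.

\bibitem[CKM14]{CKM}
S.~Cautis, J.~Kamnitzer, and S.~Morrison.
\newblock Webs and quantum skew Howe duality.
\newblock {\em Math. Ann.}, 360:351--390, 2014.
\newblock arXiv:1210.6437.

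\bibitem[Dot03]{Dot}
S.~Doty.
\newblock Presenting generalized $q$-Schur algebras.
\newblock {\em Represent. Theory}, 7:196--213, 2003.

\bibitem[Eli15]{Eli}
B.~Elias.
\newblock Light ladders and clasp conjectures, 2015.
\newblock arXiv:1510.06840.

\bibitem[Gra12]{Gra}
J.~Grant.
\newblock The moduli problem of Lobb and Zentner and the coloured $\mathfrak{sl}(N)$ graph invariant, 2012.
\newblock arXiv:1212.4511.

\bibitem[Kim03]{Kim}
D.~Kim.
\newblock {\em Graphical calculus on representations of quantum Lie algebras}.
\newblock PhD thesis, University of California, Davis, 2003.
\newblock arXiv:math/0310143.

\bibitem[Kup96]{Kup}
G.~Kuperberg.
\newblock Spiders for rank $2$ Lie algebras.
\newblock {\em Comm. Math. Phys.}, 180:109--151, 1996.

\bibitem[LTV22]{LTV}
A.~Lacabanne, D.~Tubbenhauer, and P.~Vaz.
\newblock A formula to evaluate type A webs and link polynomials, 2022.
\newblock arXiv:2209.12169.

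\bibitem[Lus93]{Lus}
G.~Lusztig.
\newblock {\em Introduction to quantum groups}.
\newblock Birkh\"auser, Boston, 1993.

\bibitem[Mor02]{Mrt}
H.~R. Morton.
\newblock Skein theory and the Murphy operators.
\newblock {\em J. Knot Theory Ramifications}, 11:475--492, 2002.

\bibitem[Mor07]{Mor}
S.~Morrison.
\newblock {\em A diagrammatic category for the representation theory of $U_q(\mathfrak{sl}_n)$}.
\newblock PhD thesis, University of California, Berkeley, 2007.
\newblock arXiv:0704.1503.

\bibitem[MOY98]{MOY}
H.~Murakami, T.~Ohtsuki, and S.~Yamada.
\newblock Homfly polynomial via an invariant of colored plane graphs.
\newblock {\em Enseign. Math. (2)}, 44:325--360, 1998.

\bibitem[MPS10]{MPS}
S.~Morrison, E.~Peters, and N.~Snyder.
\newblock Skein theory for the $D_{2n}$ planar algebras.
\newblock {\em J. Pure Appl. Algebra}, 214:117--139, 2010.

\bibitem[Pou22]{Pou}
A.~Poudel.
\newblock A comparison between $SL_n$ spider categories, 2022.
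\newblock arXiv:2210.09289.

\bibitem[Sik05]{Sik}
A.~S. Sikora.
\newblock Skein theory for $SU(n)$-quantum invariants.
\newblock {\em Algebr. Geom. Topol.}, 5:865--897, 2005.

\bibitem[Tub26]{Tub}
D.~Tubbenhauer.
\newblock Webs and tilting modules.
\newblock Lecture notes, arXiv:2612.45683.

\bibitem[Wey39]{Wey}
H.~Weyl.
\newblock {\em The classical groups: their invariants and representations}.
\newblock Princeton University Press, 1939.

\end{thebibliography}

\end{document}
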